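\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Anisotropic minimal hypersurfaces with two ends]{Failure of Schoen's two-end theorem for anisotropic minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53A10, 49Q05, 35J62, 49Q22}
\keywords{Anisotropic minimal surfaces; Catenoid; Renormalized energy; Gluing}

\begin{abstract}
Given $g\ge2$, we construct a smooth elliptic integrand on $\R^3$ which admits a complete embedded anisotropic minimal surface of genus $g$ with exactly two ends, both catenoidal. For each $n\ge3$ we construct an even elliptic integrand on $\R^{n+1}$ which admits such a hypersurface with free fundamental group of rank two. Hence Schoen's characterization of the catenoid does not extend to general elliptic integrands in any dimension, not even topologically.
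\end{abstract}

\maketitle

\section{Introduction}
One of the basic rigidity results on minimal hypersurfaces is due to Schoen \cite{Schoen}: a complete connected minimal hypersurface of $\R^{n+1}$, $n\ge2$, which is regular at infinity and has two ends is a catenoid. No assumption is made on the topology, so that in particular one cannot add handles to a catenoid. The theorem was later extended to varifolds \cite{HHW} and to $\mathbb H^2\times\R$ \cite{HNST}, and it enters the recent classification of hypersurfaces of index one \cite{CG}. Schoen's proof and these extensions rest on the method of moving planes.

In this paper we ask whether the theorem is a consequence of ellipticity alone. An \emph{elliptic integrand} is a positive function $F\in C^\infty(\R^{n+1}\setminus\{0\})$, positively homogeneous of degree one, such that $D^2F(\xi)$ is positive definite on $\xi^\perp$ for each $\xi\neq0$. It is \emph{even} if $F(-\xi)=F(\xi)$. A hypersurface $\Sigma$ with unit normal $\nu$ is \emph{$F$-minimal} if it is stationary, under compactly supported variations, for the $F$-area
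$$\int_\Sigma F(\nu)\,d\mathcal H^n .$$
These energies describe interfaces in crystalline materials; see \cite{DeRosa} for a recent account.

Reflections are not available for a general $F$. Nevertheless, several classical uniqueness theorems survive. Those of Alexandrov and Hopf hold for all elliptic integrands, even or not, with the Wulff shape in place of the sphere \cite{HLMG,KP2010}, and results for noncompact surfaces of constant anisotropic mean curvature are given in \cite{GMT}. Anisotropic catenoids are also well known \cite{KP2005}. One is thus led to the following question, which to our knowledge has remained open in every dimension:
\begin{quote}
\emph{Must a complete connected embedded $F$-minimal hypersurface with two regular ends be diffeomorphic to $\mathbb S^{n-1}\times\R$?}
\end{quote}

We show that the answer is negative. Let $\Gamma$ be the standard fundamental solution of the Laplacian in $\R^n$, with $\Delta\Gamma=\delta_0$. We say that $\Sigma$ has \emph{two catenoidal ends} if, outside a compact set, it consists of two classical minimal graphs
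\begin{equation}\label{eq:ends}
x_{n+1}=c_\pm\pm\gamma_\pm\Gamma(x)+O(|x|^{1-n}),\qquad \gamma_\pm>0 .
\end{equation}
Let $M_{n,d}$ be the manifold obtained from two parallel copies of $\R^n$ by joining them with $d$ tubes. Thus $M_{n,1}=\mathbb S^{n-1}\times\R$, and $M_{2,d}$ has genus $d-1$. We prove the following two theorems.

\begin{theorem}\label{thm:A}
For every $g\ge2$ there are an elliptic integrand $F$ on $\R^3$ and a complete, connected, properly embedded $F$-minimal surface of genus $g$ with two catenoidal ends.
\end{theorem}

\begin{theorem}\label{thm:B}
For every $n\ge3$ there are an even elliptic integrand $F$ on $\R^{n+1}$ and a complete, properly embedded $F$-minimal hypersurface with two catenoidal ends which is diffeomorphic to $M_{n,3}$.
\end{theorem}

In both theorems $F$ can be taken arbitrarily close to the Euclidean norm in $C^{1,\alpha}(\mathbb S^n)$, for any $\alpha<1$, and equal to it outside arbitrarily small neighborhoods of the two poles, with ellipticity constants depending only on $g$ or $n$. We do not obtain an even integrand in Theorem \ref{thm:A}, and we do not treat genus one.

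The convex curve conjecture of Meeks asserts that a compact connected minimal surface bounded by two convex curves in parallel planes is an annulus; see \cite{MW}. Its anisotropic version fails as well.

\begin{corollary}\label{cor}
For every $g\ge2$ there are an elliptic integrand $F$ on $\R^3$ and two strictly convex curves in parallel planes which bound a compact connected embedded $F$-minimal surface of genus $g$.
\end{corollary}

Integrands were designed to produce counterexamples before, notably by Morgan \cite{Morgan} for the regularity of minimizers and by Mooney--Yang \cite{MY} for the Bernstein problem. Those examples have large symmetry groups. Ours are obtained by gluing, and the integrand is used to remove an obstruction which we now describe.

\subsection{Equilibria of charges of the same sign}
As in the work of Traizet \cite{Traizet}, small catenoidal necks between nearly parallel planes behave like point charges, and a minimal surface can be expected only near an equilibrium of these charges. With two planes all the charges have the same sign. Their Coulomb energy decreases strictly under dilations, so there is no equilibrium.

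If $F$ is modified in small neighborhoods of the poles, the two sheets solve instead
\begin{equation}\label{eq:medium}
\dv Df(\nabla z)=\sum_{i=1}^d\delta_{p_i}\quad\text{in }\R^n
\end{equation}
for convex functions $f=f_\pm$ at our disposal, and $F$ is even when $f_-(q)=f_+(-q)$. That forces in nonlinear media can differ qualitatively from Coulomb forces was observed, for isotropic $f$, by Milgrom \cite{Milgrom}. We exploit two facts. First, in a suitable anisotropic medium the energy of two \emph{unequal} positive charges, moving on a fixed line, has a local maximum at positive distance. Second, the energy is convex in the charge distribution, so this maximum persists when the larger charge is allowed to split. After a linear change of variables, one medium sees almost only the first coordinates of the charges and another almost only the second ones. Three equal charges at $(0,0)$, $(0,t)$ and $(t,0)$ then appear to each medium as a double charge and a single one, and we obtain a local maximum of the total energy.

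For Theorem \ref{thm:A} the two media are placed on the two sheets. For Theorem \ref{thm:B} both have to be accommodated in a single sheet, and we place them on the two sides of a hyperplane of $\R^n$.

\subsection{Outline of the proofs}
We first construct local maxima for degenerate media, whose energies can be estimated by explicit test functions. These maxima persist when the media are made smooth and uniformly elliptic. We then insert a catenoidal neck at each charge and solve the $F$-minimal surface equation up to finitely many Lagrange multipliers. A Pohozaev type identity shows that the forces on the necks are, to leading order, the gradient of the energy. Since the forces form an exact one-form, they vanish for some configuration. This last part is a variational Lyapunov--Schmidt reduction in the style of \cite{dPFM}.

\subsection{Notation and organization of the paper}
We write $\mathcal C_d$ for the set of $d$-tuples $p=(p_1,\dots,p_d)$ of distinct points, and we set $\mu_p=\sum_i\delta_{p_i}$, $J_\mu=\nabla\Gamma*\mu$ and $J_p=J_{\mu_p}$. Scalar measures are finite, nonnegative and compactly supported, $W_1$ is the Kantorovich distance, and $A_\#\mu$ is a push-forward. The convex conjugate of $f$ is $f^*$, and $s_+=\max\{s,0\}$. We denote by $L^2_\sigma$ the divergence-free fields in $L^2(\R^n)$; the smooth compactly supported ones are dense.

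Given a linear subspace $\Pi\subset\R^n$, a \emph{$\Pi$-cell} is a compact convex subset of $\{p\in\Pi^d:p_1=0\}$ which has nonempty interior in this space and is contained in $\mathcal C_d$. A continuous function \emph{peaks} on a compact convex set $D$ if its maximum over $D$ exceeds its maximum over the relative boundary $\partial D$. This property is stable under uniformly small perturbations.

Section \ref{sec:pre} introduces the energies. The local maxima are constructed in Section \ref{sec:eq} and the gluing is carried out in Section \ref{sec:glue}. The main results follow in Section \ref{sec:pf}. Section \ref{sec:tr} proves a realization theorem for transport energies, which is needed only for Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:pre}
Here we attach energies to two classes of convex functions and show that the first class approximates the second.

A \emph{smooth medium} is a function $f\in C^\infty(\R^n)$ with $D^2f>0$ such that $\psi:=f-\frac12|\cdot|^2$ vanishes near the origin and is constant outside a ball. Then $f^*$ is a smooth medium too, and we put $\check\psi=f^*-\frac12|\cdot|^2$. In analogy with the renormalized energy of \cite{BBH}, we define on $\mathcal C_d$
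\begin{equation}\label{eq:ren}
\mathcal E_f(p)=-\sum_{i<j}\Gamma(p_i-p_j)+\inf_{K\in L^2_\sigma}\int_{\R^n}\Big(\frac12|K|^2+\check\psi(J_p+K)\Big)dx .
\end{equation}

\begin{proposition}\label{prop:pot}
Let $f$ be a smooth medium. Then \eqref{eq:medium} has a solution $z=\Gamma*\mu_p+v$, where $v$ is smooth in $(p,x)$, harmonic near the points $p_i$ and near infinity, and $v=O(|x|^{1-n})$, locally uniformly in $p\in\mathcal C_d$. Moreover $\mathcal E_f$ is smooth and, with $h_i:=z-\Gamma(\cdot-p_i)$,
\begin{equation}\label{eq:force}
\nabla_{p_i}\mathcal E_f(p)=-\nabla h_i(p_i).
\end{equation}
\end{proposition}

\begin{proof}
The functional $I_p(v)=\int\frac12|\nabla v|^2+\psi(J_p+\nabla v)$ is finite and uniformly convex in $\nabla v\in L^2$. Its minimizer $v$ satisfies
$$K:=\nabla v+D\psi(\nabla z)\in L^2_\sigma,$$
which gives \eqref{eq:medium}. Away from the $p_i$, the function $z$ is smooth and its derivatives solve a uniformly elliptic equation in divergence form. Hence
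$$|\nabla z(x)-q|^2\le Cr^{-n}\int_{B_r(x)}|\nabla z-q|^2$$
for every $q\in\R^n$ and every ball free of charges. With $q=J_p(x)$, $r=\theta|x-p_i|$ and $\theta$ small, this shows that $|\nabla z(x)|\to\infty$ as $x\to p_i$. With $q=0$ and $r=1$ it shows that $\nabla z\to0$ at infinity. So $D\psi(\nabla z)$ is smooth and compactly supported away from the $p_i$, and after adding a constant
\begin{equation}\label{eq:v}
v=-\Gamma*\dv D\psi(\nabla z).
\end{equation}
Smoothness in $p$ follows from the implicit function theorem applied to $(p,\xi)\mapsto\xi+\mathbb PD\psi(J_p+\xi)$ on gradient fields in $H^s$, $s>n/2$, where $\mathbb P$ is the projection onto gradients. Indeed, the linearization $\mathbb PD^2f(\nabla z)$ is invertible by the Lax--Milgram lemma and elliptic regularity.

Fenchel's inequality reads $\psi(q)+\check\psi(J)+\frac12|q-J|^2\ge0$, with equality for $J=Df(q)$. We integrate it with $q=\nabla z$, and use $\nabla v\perp L^2_\sigma$ and $J_p+K=Df(\nabla z)$. It follows that the infimum in \eqref{eq:ren} is $-I_p(v)$. By minimality and \eqref{eq:v},
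$$\nabla_{p_i}\big[I_p(v)\big]=-\int D^2\Gamma(x-p_i)D\psi(\nabla z)\,dx=\nabla v(p_i),$$
and \eqref{eq:force} follows.
\end{proof}

For a convex lower semicontinuous $f:\R^n\to[0,\infty]$ with $f(0)=0$ we set
\begin{equation}\label{eq:E}
E_f(\mu)=\sup\Big\{\int\phi\,d\mu-\int f(-\nabla\phi)\,dx:\ \phi\in\mathrm{Lip}_c(\R^n)\Big\}.
\end{equation}
This functional is convex and translation invariant, and
\begin{equation}\label{eq:weak}
E_f(\mu)\le\int f^*(J)\,dx\qquad\text{if }J\in L^1_{\rm loc},\ \dv J=\mu .
\end{equation}
We call $f$ a \emph{rough medium} if it is finite near the origin and infinite outside a ball, and $f(q)\ge c|q|$ for some $c>0$. Equivalently, $f^*$ is nonnegative, Lipschitz and coercive, and it vanishes near the origin. In this case $E_f$ is finite, and it is $W_1$-Lipschitz on measures of given mass. For an invertible matrix $A$ we have
\begin{equation}\label{eq:affine}
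E_f(A_\#\mu)=E_{f_A}(\mu),\qquad f_A(q):=|\det A|\,f(A^{-T}q).
\end{equation}

\begin{lemma}\label{lem:dual}
If $f$ is a rough medium and $\mu$ has finite support, then
$$E_f(\mu)=\inf\Big\{\int f^*(J_\mu+K)\,dx:\ K\in C_c^\infty,\ \dv K=0\Big\}.$$
\end{lemma}

\begin{proof}
Since $f^*(J_\mu+K)\le\frac12f^*(2J_\mu)+C|K|^2$, the integral is a finite continuous convex function of $K\in L^2$. By Fenchel--Rockafellar duality \cite[Chapters III and IX]{ET}, its infimum over $L^2_\sigma$ equals $\int(q\cdot J_\mu-f(q))$ for some gradient field $q=-\nabla\phi\in L^2$. This number is finite and $J_\mu\to0$ at infinity, so $q\in L^1\cap L^\infty$. By the Sobolev inequality we may assume that $\phi\to0$ at infinity. Inserting $\sgn(\phi)(|\phi|-\theta)_+$ in \eqref{eq:E} and letting $\theta\to0$, we see that $E_f(\mu)$ is at least the infimum. The converse is \eqref{eq:weak}.
\end{proof}

\begin{lemma}\label{lem:smooth}
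Let $f$ be a rough medium. There are smooth media $f_\tau$, having all the orthogonal symmetries of $f$, such that $\tau\mathcal E_{f_\tau}(p)\to E_f(\mu_p)$ locally uniformly in $\mathcal C_d$ as $\tau\to0^+$.
\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $f^*$, and let $g_\tau\ge f^*$ be its radial mollification at scale $\tau$. Take a smooth concave function $\chi$ with $\chi(s)=s$ for $s\le1$ which is constant for $s\ge2$. Put $M=L^2(8+2\|\chi''\|_\infty)/\tau$ and
$$\check\psi_\tau=\tau^{-1}M\chi(g_\tau/M).$$
Then $D^2\check\psi_\tau\ge-\frac12$, so $\frac12|\cdot|^2+\check\psi_\tau$ is the conjugate of a smooth medium $f_\tau$.

Let $p_\tau\to p\in\mathcal C_d$. Using a fixed $K\in C_c^\infty$ in \eqref{eq:ren}, we obtain from Lemma \ref{lem:dual} that $\limsup\tau\mathcal E_{f_\tau}(p_\tau)\le E_f(\mu_p)$. Conversely, for $J=J_p+K$,
$$f^*(J)-\tau\check\psi_\tau(J)\le L|J|\mathbf 1_{\{L|J|>M\}}\le2L|J_p|\mathbf 1_{\{2L|J_p|>M\}}+\frac{4L^2}{M}|K|^2 .$$
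The last term is at most $\frac\tau2|K|^2$, and the preceding one tends to zero in $L^1$, uniformly in $p$. Together with \eqref{eq:weak} this gives the lower bound.
\end{proof}

\section{Local maxima of the energy}\label{sec:eq}
This section provides the configurations at which the necks will be placed. In $\R^m$, $m\ge2$, we write $e=e_1+e_2$ and $x=(x_1,x_2,x'')$, and we set
$$A_\lambda^+x=(x_1,x_1+\lambda x_2,x''),\qquad A^-_\lambda x=(x_2,x_2+\lambda x_1,x'').$$

\begin{proposition}\label{prop:plane}
For every $d\ge3$ there are rough media $f_\pm$ on $\R^2$ such that $E_{f_+}(\mu_p)+E_{f_-}(\mu_p)$ peaks on an $\R^2$-cell in $\mathcal C_d$.
\end{proposition}

The proof requires two lemmas. The first concerns two unequal charges.

\begin{lemma}\label{lem:two}
For every integer $k\ge2$ there is a rough medium $f$ on $\R^2$ such that $t\mapsto E_f(k\delta_0+\delta_{te})$ peaks on a compact interval $I\subset(0,\infty)$.
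\end{lemma}

\begin{proof}
Let $f_0(q)=\frac12|q_2|+4(-q_1-1)_+$ if $q_1\le1$, and $f_0(q)=\infty$ otherwise. Put $V(t)=E_{f_0}(k\delta_0+\delta_{te})$ and $t_*=\frac{k-1}2$. We claim that
\begin{equation}\label{eq:V}
V(t_*+\tau)\le\frac{k^2+k+1-\tau^2}{2}\quad\text{for }|\tau|\le\frac14,\qquad V(t_*)\ge\frac{k^2+k+1}2 .
\end{equation}
This suffices. Indeed, let $f=f_0+c|q|$ for $|q|\le1/c$ and $f=\infty$ elsewhere. The upper bound holds for $f$ as well, while the value of any fixed test function converges as $c\to0$.

Let $t=t_*+\tau$, so that $\frac14\le t\le k-1$. A test function $\phi(s,y)$ with finite value satisfies $\partial_s\phi\ge-1$. Set
$$\phi_0=\phi(\cdot,0),\quad\phi_1=\phi(\cdot,t),\quad\bar\phi=\frac1t\int_0^t\phi(\cdot,y)\,dy,\quad T=\frac12\int_\R|\partial_y\phi(\cdot,y)|\,dy .$$
Then
$$k\phi(0)+\phi(te)\le\frac{k^2+1}2+\int_0^k\phi_0+\int_t^{t+1}\phi_1 .$$
Since $\phi(s,\cdot)$ has compact support and takes the value $\bar\phi(s)$ in $[0,t]$, we have $T\ge\max\{0,\phi_0,\bar\phi,\phi_0+\phi_1-\bar\phi\}$. Let $u=\frac{1-\tau}2$ and $S=[-u,0]\cup[k,k+1-u]$, and let $j$ be the compactly supported primitive of $\mathbf 1_{[t,t+1]}-\mathbf 1_S$. As $|j|\le1$, we get
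\begin{align*}
k\phi(0)+\phi(te)-\int T-\frac{k^2+1}2&\le\int_t^{t+1}\bar\phi-\int_S\bar\phi\\
&=-\int j\bar\phi'\le\int|j|+\int(\bar\phi'-1)_+ .
\end{align*}
The last integral is at most $4\iint(\partial_s\phi-1)_+$ by Jensen's inequality, and
$$\int|j|=u(t+u)+(1-u)(k-t-u)=\frac{k-\tau^2}2 .$$
This proves the upper bound.

For the lower bound, let $\phi_*(s)=(\frac{k+1}2-|s-\frac k2|)_+$. Let $\phi_0$ and $\phi_1$ equal $k+\frac12-s$ on $[0,\frac k2]$ and on $[t_*,\frac k2]$ respectively, and equal $\phi_*$ elsewhere. Each has one upward jump, which we remove by linear interpolation on an interval of length $\theta$ to its left. Writing $\zeta_Y(y)=(1-\dist(y,Y)/\theta)_+$, take
$$\phi=\phi_*(s)\zeta_{[0,t_*]}(y)+(\phi_0-\phi_*)(s)\zeta_{\{0\}}(y)+(\phi_1-\phi_*)(s)\zeta_{\{t_*\}}(y).$$
Each $\phi(\cdot,y)$ is a convex combination of $0,\phi_*,\phi_0,\phi_1$, and it is $0$ or $\phi_*$ outside a set of $y$ of measure $4\theta$. Hence $\partial_s\phi\ge-1$ and $\iint(\partial_s\phi-1)_+=O(\theta)$. Also $\int T\le\int(\phi_0+\phi_1-\phi_*)$. Letting $\theta\to0$ we find
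$$V(t_*)\ge k\Big(k+\frac12\Big)+\Big(\frac k2+1\Big)-\frac{(k+1)^2}4-\frac{k^2}4-\frac14,$$
which is the second inequality in \eqref{eq:V}.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\mathcal Q$ be a convex, translation invariant and $W_1$-continuous functional on measures of mass $3$ in $\R^m$. Assume that $V(t)=\mathcal Q(2\delta_0+\delta_{te})$ peaks on a compact interval $I\subset(0,\infty)$. Then, for small $\lambda>0$, the function $\sum_\pm\mathcal Q((A^\pm_\lambda)_\#\mu_p)$ peaks on a $\mathrm{span}(e_1,e_2)$-cell in $\mathcal C_3$.
\end{lemma}

\begin{proof}
Write $p_1=0$ and $p_i=s_ie_1+y_ie_2$. The conditions
$$s_3,\ s_3-s_2,\ y_2,\ y_2-y_3\in I$$
define a cell $D$. For $\lambda=0$, convexity and translation invariance bound our function from above by
$$\tfrac12\big[V(s_3)+V(s_3-s_2)+V(y_2)+V(y_2-y_3)\big],$$
with equality if $s_2=y_3=0$. So it takes the value $2\max_IV$ in $D$ and is smaller on $\partial D$. The conclusion follows by uniform convergence as $\lambda\to0$.
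\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
For $d=3$ we combine Lemmas \ref{lem:two} and \ref{lem:three} with \eqref{eq:affine}. Assume that $f_\pm$ and a cell $D$ have been found for some $d$. Lemma \ref{lem:two} with $k=d$, composed with $A^\pm_\lambda$ for small $\lambda$, gives rough media $\hat f_\pm$ such that $y\mapsto\sum_\pm E_{\hat f_\pm}(d\delta_0+\delta_y)$ peaks on $I\times I$. Define rough media $f_{\pm,R}$ by
$$f_{\pm,R}^*(J)=f_\pm^*(J)+R^{-2}\hat f^*_\pm(RJ).$$
Omitting the sign, we claim that, as $R\to\infty$,
\begin{equation}\label{eq:serial}
E_{f_R}(\mu_p+\delta_{Ry})\to E_f(\mu_p)+E_f(\delta_0)+E_{\hat f}(d\delta_0+\delta_y)
\end{equation}
uniformly for $(p,y)\in D\times I^2$. The sum of the two limits peaks on $D\times I^2$, so this completes the induction.

It is enough to argue along sequences with $(p,y)$ convergent. Let $\mu=\mu_p+\delta_{Ry}$ and let $\tilde\mu$ be its image under $x\mapsto x/R$. Lemma \ref{lem:dual} and scaling give $E_{f_R}(\mu)\ge E_f(\mu)+E_{\hat f}(\tilde\mu)$. Test functions with disjoint supports and the continuity of $E_{\hat f}$ then give the lower bound in \eqref{eq:serial}. For the upper bound, take fields $K_1,K_2,K_3$ which are almost optimal in Lemma \ref{lem:dual} for the three limiting terms, and use
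$$J=J_\mu+K_1+K_2(\cdot-Ry)+R^{-1}K_3(\cdot/R).$$
The function $f^*(J)$ vanishes outside two balls of fixed radius about $0$ and $Ry$, and on each of them the contributions of the other cluster and of $K_3$ tend to zero. The rescaled field $RJ(R\,\cdot)$ differs from $J_{d\delta_0+\delta_y}+K_3$ by $o(1)$ in $L^1_{\rm loc}$, and it is uniformly small outside a fixed large ball. As $f^*$ and $\hat f^*$ are Lipschitz and vanish near the origin, \eqref{eq:serial} follows.
\end{proof}

We turn to $n\ge3$. Let $S$ be the map which changes the signs of the coordinates $x_3,\dots,x_{n-1}$ (the identity if $n=3$), so that its fixed subspace is $\mathrm{span}(e_1,e_2,e_n)$.

\begin{proposition}\label{prop:even}
For $n\ge3$ there is an $S$-invariant rough medium $f$ on $\R^n$ such that $E_f(\mu_p)+E_f(\mu_{-p})$ peaks on a $\mathrm{span}(e_1,e_2,e_n)$-cell in $\mathcal C_3$.
\end{proposition}

Let $m=n-1$. A \emph{gauge} $N$ on $\R^m$ is a norm which need not be symmetric, and $W_N$ denotes the optimal transport cost when moving a unit mass from $x$ to $y$ costs $N(y-x)$. Given gauges $N_1\ge N_2$ and numbers $a_1>a_2>0$, the associated \emph{transport energy} is
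\begin{equation}\label{eq:T}
\mathcal T(\nu)=\inf\big\{W_{N_1}(\nu,\nu_1)+W_{N_2}(\nu_1,\nu_2):\ \nu_j\text{ has density at most }a_j\big\}.
\end{equation}
It is convex, translation invariant and $W_1$-Lipschitz. The next lemma is a symmetrized counterpart of Lemma \ref{lem:two}.

\begin{lemma}\label{lem:T}
There is a transport energy, with gauges invariant under $x''\mapsto-x''$, such that $t\mapsto\sum_\pm\mathcal T(\delta_0+\frac12\delta_{\pm te})$ peaks on a compact interval in $(0,\infty)$.
\end{lemma}

\begin{proof}
Write $x=(s,y)\in\R\times\R^{m-1}$, $L=2^{1/m}$ and $(t_1,t_2,t_3)=(\frac{L-1}2,L-1,2)$. We show that the value at $t_2$ exceeds those at $t_1$ and $t_3$. For $\theta\in(0,1)$, let $N_1$ be the gauge whose unit ball is the cone
$$\Delta=\{-\theta\le s\le1-\theta,\ |y|\le\tfrac14t_1(s+\theta)\},$$
and let $a_1=1/(2|\Delta|)$. Let $N_2=\alpha N$ with $N=Y|s|+|y|/Y$, and $a_2=Y^{1-m}$.

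Fix $t$ with $|t|\ge t_1$. The sets $L\Delta$ and $te+\Delta$ are disjoint. By the bathtub principle, applied to each atom, the first term in \eqref{eq:T} is minimized by the measure $\nu^*$ with density $a_1$ on their union. The minimum $C_1$ does not depend on $t$, and minimizing sequences converge to $\nu^*$ in $W_1$. Therefore, as $\alpha\to0$,
$$\mathcal T(\delta_0+\tfrac12\delta_{te})=C_1+\alpha\inf_{\nu_2\le a_2}W_N(\nu^*,\nu_2)+o(\alpha).$$
As $Y\to\infty$ this infimum tends to $c_m\int\rho^{m/(m-1)}ds$, where $\rho$ is the $s$-marginal of $\nu^*$ and $c_m>0$. Indeed, after dividing $y$ by $Y$, and up to an error $O(1/Y)$, one has to move $\rho\,ds\otimes\delta_0$ to a density at most $1$ at the cost $Y|s|+|y|$. Filling a ball in each slice gives the upper bound. Weak limits of almost optimal targets have marginal $\rho$ and density at most $1$, which gives the lower bound.

Each cone contributes to $\rho$ the function $\frac m2u^{m-1}$, where $u$ is the distance in $s$ from its vertex. Hence $\int\rho^{m/(m-1)}=C_2+C_3X(t+\theta(L-1))$ with $C_3>0$, where
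\begin{gather*}
X(t)=\int_0^1G(u,u+t)\mathbf 1_{\{u+t\le L\}}\,du,\\
G(u,v)=(u^{m-1}+v_+^{m-1})^{\frac m{m-1}}-u^m-v_+^m .
\end{gather*}
For $u,v>0$ and $r=(u/v)^{m-1}$ we have
$$\partial_vG=mu^{m-1}\,\frac{(1+r)^{1/(m-1)}-1}r,$$
which is positive and nondecreasing in $v$. Thus $G(u,\cdot)$ is convex on $\R$, and it is not affine on $[u-t,u+t]$ if $0<u<t$. It follows that $X(t)+X(-t)$ is convex for $|t|\le t_2$ with a strict minimum at $0$, so it increases strictly on $[0,t_2]$. It is also nonnegative and continuous, and it vanishes at $t_3$. We conclude by choosing $\theta$ small, then $Y$ large, then $\alpha$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even}]
Take $\mathcal T$ from Lemma \ref{lem:T} and set $\mathcal T^\pm(\nu)=\mathcal T((A_\lambda^\pm)_\#\nu)$. These are transport energies with gauges $N_j\circ A^\pm_\lambda$ and the same density bounds $\lambda a_j$. For a triple $\mathbf x$ in $\R^m$ let $\Theta(\mathbf x)=\sum_\pm\mathcal T^\pm(\frac12\mu_{\mathbf x})$. We apply Lemma \ref{lem:three} to $\mathcal Q(\mu)=\mathcal T(\frac12\mu)+\mathcal T(\frac12(-\mathrm{Id})_\#\mu)$. For small $\lambda$, it shows that $\Theta(\mathbf x)+\Theta(-\mathbf x)$ peaks on a $\mathrm{span}(e_1,e_2)$-cell $D$; let $\mathbf x^*$ be a maximum point.

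Now apply Theorem \ref{thm:real} below with $\mathcal K=D\cup(-D)$, $\mathcal K_0=\{\pm\mathbf x^*\}$ and $\kappa$ small. By \eqref{eq:up} and \eqref{eq:low}, the function $E_f(\mu_p)+E_f(\mu_{-p})$ peaks on $\{\mathbf x\in D,\ t_1=0,\ |t_2|,|t_3|\le t_0\}$.
\end{proof}

\section{Gluing result}\label{sec:glue}
We now convert local maxima into hypersurfaces. Given smooth media $f_\pm$, let $\tilde\psi_\pm$ be the compactly supported functions which differ from $f_\pm-\frac12|\cdot|^2$ by constants. For $\xi=(\xi',\xi_{n+1})$ set
\begin{equation}\label{eq:F}
F_\eps(\xi)=|\xi|+\eps^2|\xi_{n+1}|\,\tilde\psi_\pm\Big(\frac{-\xi'}{\eps|\xi_{n+1}|}\Big)\qquad\text{if }\pm\xi_{n+1}>0,
\end{equation}
and $F_\eps(\xi',0)=|\xi'|$. Then $F_\eps(-\eps q,\pm1)=1+\eps^2f^\pm_\eps(q)$, where
$$f^\pm_\eps(q)=\eps^{-2}\big(\sqrt{1+\eps^2|q|^2}-1\big)+\tilde\psi_\pm(q).$$
On the support of $\tilde\psi_\pm$ we have $D^2f_\eps^\pm=D^2f_\pm+O(\eps^2)$. So, for small $\eps$, $F_\eps$ is an elliptic integrand with ellipticity constants independent of $\eps$. It tends to the Euclidean norm in $C^{1,\alpha}(\mathbb S^n)$ for all $\alpha<1$.

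\begin{theorem}\label{thm:glue}
Let $n\ge2$, and let $f_\pm$ be smooth media which are invariant under an orthogonal involution $S$ of $\R^n$ with fixed subspace $\Pi$. Assume that $\mathcal U=\mathcal E_{f_+}+\mathcal E_{f_-}$ peaks on a $\Pi$-cell $D\subset\mathcal C_d$. Then for all small $\eps>0$ there is a complete, properly embedded $F_\eps$-minimal hypersurface with two catenoidal ends which is diffeomorphic to $M_{n,d}$.
\end{theorem}

We begin with an approximate solution. For $p\in D$, let $z^\pm$ and $h_i^\pm$ be given by Proposition \ref{prop:pot}. Fix $r_0<1$ so small that the balls $B_{2r_0}(p_i)$ are disjoint and that on them $\nabla z^\pm$ lies well outside the support of $\tilde\psi_\pm$. Fix $R_0>1$ so large that for $|x|\ge R_0$ it lies well inside a ball about the origin on which $\tilde\psi_\pm$ is constant.

Define $a$ by $\eps=|\mathbb S^{n-1}|a^{n-1}$. The catenoid of waist $a$ is $x_{n+1}=\pm k_a(r)$, where
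$$k_a(r)=\int_a^r\frac{ds}{\sqrt{(s/a)^{2n-2}-1}}=\ell_a+\eps\big(\Gamma(r)+e_a(r)\big).$$
Here $e_a=O(\eps^2r^{4-3n})$ for $r\ge2a$, while $\ell_a=a\log(2/a)$ if $n=2$ and $\ell_a$ is a positive multiple of $a$ if $n\ge3$. In both cases $\ell_a/\eps\to\infty$. When $n=2$ we need further parameters $\tau_i$, with $|\tau_i|\le\tau_0:=1+\max_{D,i,\pm}|h_i^\pm(p_i)|$, and we set
$$\beta_i^\pm=\frac{h_i^\pm(p_i)\mp\tau_i}{|\log a|}.$$
When $n\ge3$ we put $\tau_i=\beta_i^\pm=0$. Let $\chi$ be a cutoff function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $a\le r:=|x-p_i|\le r_0$ define
\begin{equation}\label{eq:u}
u^\pm=\Gamma(r)+\chi\big(\tfrac r{r_0}\big)e_a\pm\tau_i+\Big(1-\chi\big(\tfrac r{8a}\big)\Big)\Big(h_i^\pm\mp\tau_i+\beta_i^\pm\chi\big(\tfrac r{r_0}\big)\log r\Big),
\end{equation}
and let $u^\pm=z^\pm$ outside the balls $B_{r_0}(p_i)$. The graphs $x_{n+1}=\pm(\ell_a+\eps u^\pm)$ form a smooth hypersurface $M\simeq M_{n,d}$. For $r\le4a$ it is the catenoid of waist $a$ centered at $P_i=(p_i,\eps\tau_i)$. We orient $M$ so that $\nu$ points upwards on the upper sheet, and hence downwards on the lower one.

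Let $N$ be a unit field with $N\cdot\nu>0$ which equals $\nu$ for $r\le2a$ and $\pm e_{n+1}$ on the two sheets outside $\{r\le3a\}$. We take it rotationally symmetric on the necks and independent of $a$ after scaling. For a function $w$ on $M$ let $M_w=\{X+\eps wN:X\in M\}$. Define $\mathcal M(w)$ by requiring that the first variation of the $F_\eps$-area of $M_w$, when $w$ varies in the direction $\varphi$, be
$$-\eps^2\int_M\mathcal M(w)\varphi\,(N\cdot\nu)\,d\mathcal H^n .$$
Where $N$ is vertical, $\mathcal M(w)=\dv Df_\eps^\pm(\nabla u^\pm+\nabla w)$.

Let $\varrho=\min_i|x-p_i|$. For $n\ge3$ we use the weights $\sigma=\varrho^{-1/2}$ and $\sigma'=\varrho^{-5/2}$. For $n=2$ we use
$$\sigma=\min\{1,\varrho^{-1/2}\},\qquad\sigma'=\varrho^{-2}\big[(a/\varrho)^{1/2}+\min\{\varrho^{1/2},\varrho^{-1/2}\}\big].$$
Let $C^{k,1/2}_\sigma$ be normed by the supremum of $\sigma^{-1}$ times the scale invariant $C^{k,1/2}$ norm on intrinsic balls of radius $\varrho/10$. Put $\mathcal Y=C^{0,1/2}_{\sigma'}$, and $\mathcal X=C^{2,1/2}_\sigma$ if $n\ge3$. If $n=2$, let $\mathcal X$ consist of the functions $w=\tilde w+b_+\zeta_++b_-\zeta_-$ with $\tilde w\in C^{2,1/2}_\sigma$, normed by $\|\tilde w\|+|b_+|+|b_-|$. Here $\zeta_\pm$ equals $(1-\chi(|x|/2R_0))\log|x|$ on the corresponding sheet and vanishes elsewhere. Finally, on the $i$-th neck let
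$$Z_{ik}=a^{-2}\sigma(a)\chi(r/2a)\,\nu_k,\qquad1\le k\le n':=\max\{n,3\}.$$
All estimates below are uniform in $(p,\tau)$.

\begin{lemma}\label{lem:LS}
For small $\eps$, the problem
\begin{equation}\label{eq:LS}
\mathcal M(w)=\sum_{i,k}\lambda_{ik}Z_{ik},\qquad\int_MwZ_{ik}\,d\mathcal H^n=0\quad\text{for all }i,k
\end{equation}
has exactly one solution $(w,\lambda)$ in a small ball of $\mathcal X\times\R^{dn'}$ of fixed radius. It depends smoothly on $(p,\tau)$, and $\|w\|_{\mathcal X}\le C/|\log a|$.
\end{lemma}

\begin{proof}
We first check that $\|\mathcal M(0)\|_{\mathcal Y}\le C/|\log a|$. For $\varrho\ge r_0$ we have $\mathcal M(0)=O(\eps^2\varrho^{2-3n})$, and for $r\le4a$ it vanishes. For $4a\le r\le r_0$ it equals $\dv(A\nabla\tilde h)$, where $\tilde h=u^\pm-\Gamma-e_a$ and
\begin{equation}\label{eq:A}
A=\mathrm{Id}+O\big((a/r)^{2n-2}\big)
\end{equation}
in the scale invariant sense. By \eqref{eq:u}, $\tilde h$ is harmonic except for $r\simeq a$ and $r\simeq r_0$. For $r\simeq r_0$ we have $\Delta\tilde h=O(1/|\log a|)$. For $r\simeq a$, the function $\tilde h\mp\tau_i$ is $O(1/|\log a|)$ if $n=2$ and $O(1)=O(a^{1/2}\sigma)$ if $n\ge3$. In between, $|\nabla\tilde h|\le C(1+|\beta_i^\pm|/r)$. These bounds give the claim.

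Next, $D^2\mathcal M$ is uniformly bounded on a small fixed ball of $\mathcal X$. This is clear in the region $\varrho\ge r_0$, $|x|\le R_0$. Elsewhere $\mathcal M$ is the usual mean curvature operator, for which $|D^3f_\eps^\pm(q)|\le C\eps^2|q|$. By scaling, $D^2\mathcal M$ applied to two unit vectors of $\mathcal X$ is $O(\eps^2\varrho^{-n-2}\sigma^2)$ for $\varrho\le r_0$ and $O(\eps^2\varrho^{-4})$ for $|x|\ge R_0$. Both are $O(\sigma')$.

Let $\mathcal L=D\mathcal M(0)$. On each end it is asymptotic to the Laplacian, so by the standard theory in weighted spaces $\mathcal L:\mathcal X\to\mathcal Y$ is Fredholm of index zero. We claim that
\begin{equation}\label{eq:apriori}
\|w\|_{\mathcal X}+|\lambda|\le C\Big\|\mathcal Lw-\sum\lambda_{ik}Z_{ik}\Big\|_{\mathcal Y}\qquad\text{if }w\perp Z_{ik}\text{ for all }i,k .
\end{equation}
The lemma then follows from the contraction principle and the implicit function theorem. For the latter, we identify nearby hypersurfaces $M$ by diffeomorphisms which are translations on $\{r\le4a\}$ and preserve $x$ for $|x|\ge R_0$.

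Suppose that \eqref{eq:apriori} fails. Then, along a sequence with $\eps\to0$ and convergent parameters, its left side is $1$ while the norm on the right tends to zero. We pass to subsequences and treat three regions.

\emph{The sheets.} On each sheet, $w$ converges locally away from the $p_i$ to a solution of $\dv(D^2f_\pm(\nabla z^\pm)\nabla w)=0$. Near $p_i$ the limit is harmonic and $o(\Gamma)$, so the singularity is removable. At infinity it is $b\log|x|+o(1)$, with $b=0$ if $n\ge3$. The divergence theorem gives $b=0$ for $n=2$ also, and the limit vanishes by the maximum principle. Thus $b_\pm\to0$. Writing $\tilde w=w$ if $n\ge3$, we also have
$$\sup_{|x|\ge2R_0}|x|^{1/2}|\tilde w|\le C\sup_{|x|\ge2R_0}|x|^{5/2}|\Delta\tilde w|+C\sup_{|x|=2R_0}|\tilde w|\to0 .$$
The inequality holds for any $\tilde w=O(|x|^{-1/2})$. It follows from the barrier $|x|^{-1/2}$ if $n\ge3$, and from Green's formula after an inversion if $n=2$.

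\emph{The necks.} The functions $(N\cdot\nu)w/\sigma(a)$, rescaled about $P_i$, converge to a solution $\varphi$ of $\mathcal J\varphi=\sum_k\lambda_{ik}\chi(r/2)\nu_k$ on the unit catenoid, where $\mathcal J$ is the Jacobi operator. The quantity $|\varphi|+r|\nabla\varphi|$ is bounded, and it is $O(r^{-1/2})$ if $n\ge3$. Multiply by the Jacobi field $\nu_l$, $l\le n'$, and integrate by parts. For $l\le n$ the boundary terms vanish since $\nu_l=O(r^{1-n})$. For $n=2$ and $l=3$, the boundary term on each end is independent of the radius and equals $\pm\int\partial_r\varphi+O(r^{-2})$, so it vanishes because $\varphi$ is bounded. Hence $\lambda\to0$.

We now use a standard consequence of separation of variables (see \cite{FP} for $n\ge3$). The bounded Jacobi fields of the catenoid for $n=2$, and those tending to zero at both ends for $n\ge3$, are spanned by $\nu_1,\dots,\nu_{n'}$. By orthogonality, $\varphi=0$.

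\emph{The annuli.} On $Ra\le r\le r_0$ we have $\mathcal L=\dv(A\nabla\,\cdot)$ with $A$ as in \eqref{eq:A}. Let $B=r^{-1/2}$ if $n\ge3$, and $B=3-(a/r)^{1/2}-r^{1/2}$ if $n=2$. Then $B\simeq\sigma$, and $\mathcal LB\le-c\sigma'$ for a large fixed $R$. The previous steps give $w=o(\sigma)$ on the boundary, and the maximum principle extends this to the annulus.

Thus $\sup|\tilde w|/\sigma+|b_\pm|+|\lambda|\to0$, and Schauder estimates give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Let $\Sigma=M_w$ be given by Lemma \ref{lem:LS}, and put $v^\pm=u^\pm+w$ where $N$ is vertical. The rescaled necks are $C^1$-close to catenoids. The vertical distance between the sheets is $2k_a(r)(1+o(1))$ for $3a\le r\le r_0$, and it is at least $2\ell_a-C\eps>0$ for $\varrho\ge r_0$. So $\Sigma$ is properly embedded. For $|x|\ge R_0$ the sheets are classical minimal graphs, and bootstrapping in $\Delta v=O(|\nabla v|^2|D^2v|)$ gives
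$$v^\pm=\gamma^\pm\Gamma+O(|x|^{1-n}),\qquad\gamma^\pm=d+o(1),$$
with the corresponding bounds on derivatives. It remains to find $(p,\tau)$ for which $\lambda=0$.

Let $\Phi_i=(\Phi_i',\Phi_i'')\in\R^n\times\R$ be the integral of the mean curvature vector of $\Sigma$ over $\{|x-p_i|\le r_0\}$, where $F_\eps$ coincides with the area integrand. By \eqref{eq:LS}, the first $n'$ components of $\Phi_i$ are obtained from $(\lambda_{ik})_k$ by a matrix which, up to a positive factor, converges to $(\int\chi(r/2)\nu_k\nu_l)_{k,l}$. This is positive definite, so it suffices to make these components vanish.

We compute $\Phi_i$ as the integral of the conormal over $\{r=r_0\}$. Its horizontal part is
$$\Phi_i'=\eps^2\sum_\pm\int_{\partial B_{r_0}(p_i)}\Big(\frac12|\nabla z^\pm|^2\,\frac{x-p_i}{r_0}-\partial_rz^\pm\,\nabla z^\pm\Big)+o(\eps^2).$$
Since $z^\pm=\Gamma(\cdot-p_i)+h_i^\pm$ with $h_i^\pm$ harmonic, the Pohozaev identity shows that the integral is independent of the radius and equals $-\nabla h_i^\pm(p_i)$. By \eqref{eq:force},
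\begin{equation}\label{eq:hor}
\Phi'_i=\eps^2\big(\nabla_{p_i}\mathcal U(p)+o(1)\big).
\end{equation}
For $n=2$, the vertical flux of each sheet through a circle of radius $r\in[a^{1/2},a^{1/4}]$ does not depend on $r$. By \eqref{eq:u} it equals
$$\pm\eps\big(1+2\pi\beta_i^\pm+2\pi r\bar w'(r)+O(\eps)\big),$$
where $\bar w$ is the mean of $w$ on the circle. Averaging with respect to $\log r$ and using $w=o(1)$, we obtain
\begin{equation}\label{eq:ver}
\Phi_i''=\frac{2\pi\eps}{|\log a|}\big(h_i^+(p_i)-h_i^-(p_i)-2\tau_i+o(1)\big).
\end{equation}

Next we show that the form $\sum_i\Phi_i\cdot dP_i$ on the parameter set is exact. Let $\mathcal A_R$ be the $F_\eps$-area of $\Sigma\cap\{|x|<R\}$. On the support of $Z_{ik}$ the variation of $\Sigma$ is $dP_i+\eps N\,dw$, and $dw\perp Z_{ik}$. The first variation formula therefore gives
$$d\mathcal A_R=-\sum_i\Phi_i\cdot dP_i+\eps^2\sum_\pm\int_{\partial B_R}Df^\pm_\eps(\nabla v^\pm)\cdot\frac xR\,dv^\pm .$$
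As $dv^\pm=\Gamma\,d\gamma^\pm+O(R^{-1/2})$, the last integral is $\frac12\Gamma(R)\,d(\gamma^\pm)^2+o(1)$ as $R\to\infty$. So our form is a uniform limit of exact forms, and we can write it as $\eps^2d\Psi$.

Let $(p,\tau)$ be a maximum point of $\Psi$. By \eqref{eq:hor}, the oscillation of $\Psi(\cdot,\tau)-\mathcal U$ on $D$ is $o(1)$, so $p\notin\partial D$. If $n=2$, then \eqref{eq:ver} gives $\tau_i\partial_{\tau_i}\Psi<0$ when $|\tau_i|=\tau_0$. Hence the maximum is interior. It follows that $\Phi_i'\perp\Pi$ for $i\ge2$ and, if $n=2$, that $\Phi_i''=0$ for all $i$. By uniqueness in Lemma \ref{lem:LS}, $\Sigma$ is $S$-invariant. So $\Phi'_i\in\Pi$, and $\Phi_i'=0$ for $i\ge2$. Finally, translation invariance of the $F_\eps$-area expresses $\sum_i\Phi_i'$ as the horizontal flux through $\{|x|=R\}$, which is $O(R^{1-n})$. Thus $\Phi_1'=0$ as well. We conclude that $\lambda=0$, and $\Sigma$ is smooth by elliptic regularity.
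\end{proof}

\section{Proofs of the main results}\label{sec:pf}
\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor}]
Let $d=g+1$. Proposition \ref{prop:plane} and Lemma \ref{lem:smooth} give smooth media $f_\pm$ on $\R^2$ such that $\mathcal E_{f_+}+\mathcal E_{f_-}$ peaks on an $\R^2$-cell in $\mathcal C_d$. Theorem \ref{thm:glue} with $S=\mathrm{Id}$ yields the surface. By \eqref{eq:ends} and the corresponding bounds on derivatives, the planes $x_3=\pm T$ meet it in strictly convex curves when $T$ is large. The part between these planes has genus $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition \ref{prop:even} and Lemma \ref{lem:smooth} give an $S$-invariant smooth medium $f_+$ such that $\mathcal E_{f_+}(p)+\mathcal E_{f_+}(-p)$ peaks on a $\mathrm{span}(e_1,e_2,e_n)$-cell in $\mathcal C_3$. Let $f_-(q)=f_+(-q)$. Then $\mathcal E_{f_-}(p)=\mathcal E_{f_+}(-p)$, the integrand \eqref{eq:F} is even, and Theorem \ref{thm:glue} applies.
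\end{proof}

\section{Realization of transport energies by a medium}\label{sec:tr}
In this last section we show that any two transport energies on $\R^m$ with the same density bounds can be produced by a single medium on $\R^n=\R^m\times\R$. Half of the flux of each charge travels upwards and pays the first energy, while the other half travels downwards and pays the second.

\begin{theorem}\label{thm:real}
Let $m,d\ge2$, and let $\mathcal T^\pm$ be transport energies on $\R^m$ with gauges $N_j^\pm$ and common bounds $a_1>a_2$. Put $\Theta(\mathbf x)=\sum_\pm\mathcal T^\pm(\frac12\mu_{\mathbf x})$. Let $\mathcal K$ be a compact set of $d$-tuples $\mathbf x$ of distinct points of $\R^m$, let $\mathcal K_0\subset\mathcal K$ be finite, and let $\kappa>0$. Then there are a rough medium $f$ on $\R^n$ and constants $C_0$ and $t_0>0$ such that, for $p_i=(x_i,t_i)$,
\begin{align}
E_f(\mu_p)&\le C_0+\Theta(\mathbf x)+\kappa-\frac{\max t_i-\min t_i}{t_0}&&\text{if }\mathbf x\in\mathcal K,\ |t_i|\le t_0,\label{eq:up}\\
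E_f(\mu_p)&\ge C_0+\Theta(\mathbf x)-\kappa&&\text{if }\mathbf x\in\mathcal K_0,\ t_i=0.\label{eq:low}
\end{align}
Moreover, $f$ is invariant under the orthogonal maps of $\R^m$ which preserve the four gauges.
\end{theorem}

We need a dual description of \eqref{eq:T}. Let $K_j=\{q:q\cdot v\le N_j(v)\text{ for all }v\}$, so that $K_2\subset K_1$.

\begin{lemma}\label{lem:KR}
The number $\mathcal T(\nu)$ is at most the supremum of
$$\int\phi_1\,d\nu-a_1\int(\phi_1-\phi_2)\,dx-a_2\int\phi_2\,dx$$
over $\phi_1\ge\phi_2\ge0$ in $\mathrm{Lip}_c(\R^m)$ with $-\nabla\phi_j\in K_j$ almost everywhere.
\end{lemma}

\begin{proof}
Restrict $\nu_1,\nu_2$ to a large ball $B_R$, which can only increase the infimum. By Kantorovich duality \cite{San} and the minimax theorem, the new infimum is the supremum of
$$\int\phi_1\,d\nu-a_1\int_{B_R}(\phi_1-\phi_2)_+-a_2\int_{B_R}(\phi_2)_+$$
under the gradient constraints. Replacing $\phi_j$ by $(\phi_j)_+$, and then $\phi_1$ by $\max\{\phi_1,\phi_2\}$, does not decrease this quantity. For almost maximizers we then have $a_2\int_{B_R}\phi_1\le\int\phi_1\,d\nu+1$. With the Lipschitz bound, this bounds $\phi_1(0)$ and $\int_{B_R}\phi_1$ independently of $R$. We let $R\to\infty$, using the Arzel\`a--Ascoli theorem and Fatou's lemma. The limits are integrable and Lipschitz, so they tend to zero at infinity, and we can replace them by $(\phi_j-\theta)_+$ with $\theta$ small.
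\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
For $\mathbf x\in\mathcal K$ choose measures $\nu_1^\pm,\nu_2^\pm$ which are optimal in \eqref{eq:T} for $\nu_0^\pm=\frac12\mu_{\mathbf x}$ up to $\kappa/4$. By compactness, finitely many choices suffice. For $\mathbf x\in\mathcal K_0$ choose potentials $\phi_1^\pm,\phi_2^\pm$ as in Lemma \ref{lem:KR}, with value at least $\mathcal T^\pm(\frac12\mu_{\mathbf x})-\kappa/4$. Fix a ball $B=B_R\subset\R^m$ such that $B_{R-1}$ contains all the points $x_i$ and all these supports, and such that
$$\rho_3:=\frac d{2|B|}\mathbf 1_B\le a_2 .$$

We use the parameters
$$\frac1r,\quad\frac1\theta,\quad M_2,\quad w_2,\quad M_1,\quad w_1,\quad M_0,\quad\Lambda,\quad\frac1\eta,\quad\frac1c,$$
each taken sufficiently large in terms of the preceding ones. By $o(1)$ we denote errors which can be made arbitrarily small in this way, uniformly in $p$. Set $A=r^{-2}$, $a_0=1/(2|B_r|)$, $w_3=1$ and $t_0=1/(\Lambda\theta)$. For $q=(q',q_n)$ with $|q'|\le A$ and $|q_n|\le\Lambda+M_0$, let
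\begin{align*}
f(q)={}&\sum_\pm\sum_{j=1}^2(a_{j-1}-a_j)\big(\pm q_n-\Lambda-M_j+w_j\dist(q',K_j^\pm)\big)_+\\
&+a_2(|q_n|-\Lambda)_++(|q'|-\eta)_++c|q'|,
\end{align*}
and let $f=\infty$ elsewhere. At the end we add a small multiple of $|q|$ to obtain a rough medium. This preserves upper bounds and changes the values of finitely many test functions arbitrarily little.

The conjugate $f^*$ is Lipschitz. We have $q'\cdot v\le N_j^\pm(v)+|v|\dist(q',K_j^\pm)$. Splitting $\rho$ according to the coefficients $a_{j-1}-a_j$ and $a_2$, we deduce for $j=1,2$ that
\begin{equation}\label{eq:c1}
f^*(v,\pm\rho)\le N_j^\pm(v)+(\Lambda+M_j)\rho
\end{equation}
if $0\le\rho\le a_{j-1}$ and $|v|\le w_j\min\{\rho,a_{j-1}-a_j\}$. Similarly,
\begin{equation}\label{eq:c2}
f^*(v,\rho)\le\Lambda|\rho|+\eta(|v|-c)_+\qquad\text{if }|\rho|\le a_2,\ |v|\le1 .
\end{equation}
Finally, put $b=c|B_1|\eta^{1-m}$, define $L$ by $2bL^m=d\Lambda$, and set
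$$\lambda(t)=(L-\Lambda|t|)_+,\qquad C_0=\frac{md}{m+1}(Ar+L).$$
Note that $L\to\infty$ as $c\to0$, and that $b\int_\R\lambda^m=dL/(m+1)$.

\emph{The upper bound.} An optimal plan from $\nu^\pm_{j-1}$ to $\nu_j^\pm$ defines a vector measure, carried by the transport segments, with divergence $\nu_{j-1}^\pm-\nu_j^\pm$; see \cite[Chapter 4]{San}. We convolve these vector measures and the $\nu_j^\pm$ with $(1-\theta)\mathbf 1_{B_r}/|B_r|$, and add $\theta\rho_3$ to the resulting densities. This gives densities $\theta\rho_3\le\rho_j^\pm\le a_j$, $j=0,1,2$, and fields $v_1^\pm,v_2^\pm$, all supported in $\overline B$, with
$$\dv v_j^\pm=\rho^\pm_{j-1}-\rho_j^\pm,\qquad\sum_\pm\sum_{j=1}^2\int N_j^\pm(v_j^\pm)\le\Theta(\mathbf x)+\frac\kappa2 .$$
With $\rho_3^\pm=\rho_3$, a Neumann problem in $B$ gives a field $v_3^\pm$ satisfying the first relation for $j=3$. All the $v_j^\pm$ are bounded in terms of $r$.

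Let $\varsigma_i=1$ for an index with maximal $t_i$, $\varsigma_i=-1$ for another index with minimal $t_i$, and $\varsigma_i=0$ otherwise. Then $\rho_0^\pm=\sum_i\rho_{0,i}^\pm$, where
$$\rho_{0,i}^\pm=(1-\theta)a_0\mathbf 1_{B_r(x_i)}+\frac{\theta(1\pm\varsigma_i)}{2|B|}\mathbf 1_B .$$
Let $\tilde\mu=\sum_i(\rho^+_{0,i}+\rho^-_{0,i})\otimes\delta_{t_i}$. Test functions with finite value are $A$-Lipschitz in $x$, so
\begin{equation}\label{eq:u1}
E_f(\mu_p)\le E_f(\tilde\mu)+\frac{md}{m+1}Ar+o(1).
\end{equation}

We now build a field with divergence $\tilde\mu$. For $|t|<t_0$ let
$$\tilde J=\sum_i\big(\rho_{0,i}^+\mathbf 1_{\{t>t_i\}}-\rho^-_{0,i}\mathbf 1_{\{t<t_i\}}\big)e_n .$$
On each side $\pm t>0$ we continue with three consecutive layers of thickness $T_j=C_1/w_j$. In the $j$-th layer $\tilde J=(v_j^\pm/T_j,\pm\rho)$, where $\rho$ passes linearly in $|t|$ from $\rho_{j-1}^\pm$ to $\rho_j^\pm$. If $C_1$ is large in terms of $r$ and $\theta$, then \eqref{eq:c1} and \eqref{eq:c2} apply in these layers. With $T=t_0+T_1+T_2+T_3$ and $Q=B\times(-T,T)$, we get
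\begin{equation}\label{eq:u2}
\int_Qf^*(\tilde J)\le\Theta(\mathbf x)+\frac\kappa2+\Lambda dT-\Lambda\theta(\max t_i-\min t_i)+o(1),
\end{equation}
since $M_1t_0$, $M_1T_1$, $M_2T_2$ and $\eta\int|v_3^\pm|$ are $o(1)$.

Next, the field
$$J^\infty=\frac b{|B_1|}\bigg(\frac{\lambda^{m-1}x}{\max\{|x|,R\}^m},\ \frac{\sgn(t)\lambda^m}{\Lambda R^m}\mathbf 1_B\bigg)$$
has divergence $2\rho_3\otimes\delta_0$. Its horizontal part is bounded by $c(\lambda/\eta|x|)^{m-1}$ and tends to zero uniformly as $c\to0$. So \eqref{eq:c2} applies to $J^\infty$, and the integral of its right side over a slice is at most $b\lambda^m+(m-1)b\lambda^m$. Moreover $J^\infty\to\sgn(t)\rho_3e_n$ uniformly on $Q$. Hence
$$J=J^\infty+\big(\tilde J-\sgn(t)\rho_3e_n\big)\mathbf 1_Q$$
satisfies $\dv J=\tilde\mu$ and
$$\int f^*(J)\le\int_Qf^*(\tilde J)+\frac{md}{m+1}L-\Lambda dT+o(1).$$
Together with \eqref{eq:weak}, \eqref{eq:u1} and \eqref{eq:u2}, this proves \eqref{eq:up}.

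\emph{The lower bound.} Let $\mathbf x\in\mathcal K_0$. Put $H_i=Ar+\frac12(\phi_1^++\phi_1^-)(x_i)$ and $\phi_0^\pm(x)=\max_i(H_i-A|x-x_i|)$. Define
\begin{gather*}
\psi^\pm(x,t)=\max_{j=0,1,2}\big(\phi_j^\pm(x)-M_j(\pm t)_+\big)_+,\\
\phi=\big(L+\min\{\psi^+-\Lambda t,\ \psi^-+\Lambda t\}-\eta\dist(x,B)\big)_+ .
\end{gather*}
Then $\phi\in\mathrm{Lip}_c(\R^n)$ and $\phi(x_i,0)\ge L+H_i$. On $B\times\{|t|\le\max\psi^\pm/\Lambda\}$, the function $f(-\nabla\phi)$ is bounded independently of $\Lambda$, so this layer contributes $o(1)$. Outside it, the minimum is attained by the term whose sign is that of $t$.

Let $S_j^\pm$ be the part of $\{\pm t>0\}$, outside the layer, where $\psi^\pm$ is positive and equals its $j$-th term. There $-\nabla\phi=(-\nabla\phi_j^\pm,\pm(\Lambda+M_j))$ almost everywhere. The terms in the double sum defining $f$ vanish if they have the opposite sign or an index at most $j$. Therefore
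$$f(-\nabla\phi)\le a_jM_j+C(r)w_{j+1}\quad\text{on }S_j^\pm .$$
With $\phi_3^\pm=0$ and $M_3=0$ we also have
$$|S_j^\pm|\le\frac1{M_j-M_{j+1}}\int(\phi_j^\pm-\phi_{j+1}^\pm)_+\,dx .$$
So $S_j^\pm$ contributes at most $a_j\int(\phi_j^\pm-\phi^\pm_{j+1})_++o(1)$. For $j=0$, let $C_2$ be a Lipschitz constant of $\phi_1^\pm$ and let $\Delta_i=\frac12(\phi_1^+-\phi_1^-)(x_i)$. Since $A=r^{-2}$,
$$\sum_\pm a_0\int(\phi_0^\pm-\phi_1^\pm)_+\le\sum_{i,\pm}\frac{(Ar\mp\Delta_i)^{m+1}}{2(m+1)(Ar-C_2r)^m}=\frac{dAr}{m+1}+O(r).$$
On the remaining set $|\nabla_x\phi|\le\eta$ and $|\partial_t\phi|\le\Lambda$, so that $f(-\nabla\phi)=c|\nabla_x\phi|$. Its contribution is at most
$$b\int_{\{\lambda>0\}}(\lambda+\eta R)^m\,dt\le\frac{2b(L+\eta R)^{m+1}}{(m+1)\Lambda}=\frac{dL}{m+1}+o(1).$$
Adding these estimates and recalling the choice of $\phi_j^\pm$, we find
$$\int\phi\,d\mu_p-\int f(-\nabla\phi)\ge C_0+\Theta(\mathbf x)-\frac\kappa2-o(1),$$
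which proves \eqref{eq:low}.
\end{proof}

We finally note where the restriction $n\ge3$ in Theorem \ref{thm:B} comes from. Lemma \ref{lem:three} needs two directions inside the hyperplane that separates the two energies. Whether an even elliptic integrand on $\R^3$ can admit an embedded anisotropic minimal surface of positive genus with two catenoidal ends is not decided here.

\end{document}
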